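\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathrm M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
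\newcommand{\sH}{\mathsf H}
\newcommand{\hw}{\hat w}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Effective transmission through an interface\\ with freely evolving channel walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two bulk regions exchange reacting solutes through channels of size $\eps$, in which the diffusivity has the critical order $\eps$. Fix, G\"otzmann, Peter and Pietschmann derived effective transmission conditions when the motion of the channels is given, and left open the case in which it is caused by reactions on the walls. We treat this case in every dimension. The normal velocity of the wall is a pointwise function of the concentrations, without averaging or surface tension, and vanishes near the channel mouths. The limit couples the bulk equations to a free boundary problem of Stefan type at each point of the interface. We show that it has a unique maximal regular solution. On every compact part of its lifespan, all microscopic channels stay regular, the concentrations converge uniformly and the walls converge in $C^2$. This time range is exact, and no smallness or growth condition is needed. For a given motion, we remove the assumptions on shifts and on derivatives of the Jacobian, and prove strong convergence in the energy norm.
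\end{abstract}

\tableofcontents

\section{Introduction}

The pores of a membrane are often reshaped by the substances passing through them. Deposits narrow the pores of a filter, an etchant widens those of a polymer foil, and the new shape in turn changes the transport. An effective interface model for such a membrane has to predict the geometry together with the concentrations.

We consider concentrations $u=(u_1,\dots,u_m)$ in two bulk regions $\Omega_\eps^\pm\subset\R^n$ and in $\eps^{1-n}$ channels of size $\eps$ which join them. The equations are
\begin{equation}\label{eq:intro}
\left\{\begin{aligned}
\p_tu_j-\nabla\cdot(D_j^\pm\nabla u_j-u_jq_j^\pm)&=f_j(u)&&\text{in }\Omega_\eps^\pm,\\
\tfrac1\eps\p_tu_j-\nabla\cdot(\eps D_j\nabla u_j-u_jq_j)&=\tfrac1\eps g_j(u)&&\text{in the channels},\\
-(\eps D_j\nabla u_j-u_jq_j)\cdot\nu-\tfrac1\eps u_jV_\eps&=h_j(u)&&\text{on the channel walls},
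\end{aligned}\right.
\end{equation}
where $V_\eps$ is the velocity of the wall in the direction of its outer normal $\nu$. Concentrations and total fluxes are continuous at the fixed mouths of the channels, and the rest of $\p\Omega_\eps^\pm$ is impermeable. Fix, G\"otzmann, Peter and Pietschmann \cite[Theorem~4.8]{FGPP} identified the limit $\eps\to0$ for a motion that is known in advance. In their conclusion they raise the problem of a motion driven by processes on the walls. We therefore close \eqref{eq:intro} by the kinetic law
\begin{equation}\label{eq:law}
V_\eps=\eps\,v(\nu,u)\qquad\text{on the channel walls}.
\end{equation}
The rate $v$ may also depend on time and position. Precipitation and dissolution correspond to $h_j=-\varrho_jv$, where $\varrho_j$ is the density of the $j$th species in the solid.

\paragraph{Mathematical approach and contributions}
In a connected pore space with diffusivity of order one, the concentration becomes constant on each cell as $\eps\to0$. At the critical scaling it does not, and every channel keeps a free boundary problem of its own in the limit. The law \eqref{eq:law} is of first order and does not smooth the wall. Moreover, a classical solution ends as soon as one channel degenerates. We thus have to control all channels individually, although each has only weight $\eps^{n-1}$ in the energy.

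Two estimates provide this control. The first is a H\"older bound for the bulk concentrations, up to the membrane and uniform in $\eps$. We obtain it from a resolvent estimate for the coupled bulk--channel operator. The second is an estimate for a single wall which is linear in its highest norm, so that the wall stays regular as long as its curvature and the concentrations are bounded and no contact occurs. Compactness and uniqueness for a single channel then give convergence uniformly over all channels. Our main results are the following.
\begin{itemize}
\item For the coupled problem \eqref{eq:intro}--\eqref{eq:law}, the effective model has a unique maximal regular solution. The microscopic solutions exist and converge to it uniformly on every compact part of its lifespan. They are uniformly regular on no longer interval (Theorem~\ref{thm:free}). Deformations may be large, and the reaction rates may grow arbitrarily fast.
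\item For a prescribed motion, the theorem of \cite{FGPP} holds without the shift conditions (T3) and (S1)--(S3) of that paper and without the derivatives of the Jacobian in (T2). The convergence is strong, uniformly in time in $L^2$ and also for the gradients (Theorem~\ref{thm:given}).
\end{itemize}
For the first result, the channel data are smooth and the diffusivities do not depend on time.

\paragraph{Literature}
Transmission conditions at critical diffusivity were derived in \cite{NJ} for fixed heterogeneous layers and in \cite{GN} for fixed channels. The work \cite{FGPP} combines this theory with the transformation method of \cite{Pet}. Its proof of strong convergence rests on shifts and gives $L^p$ convergence, $p<2$, in the interface variable. That slowly diffusing semilinear systems can be homogenised without such compactness was shown in \cite{MRT} for fixed bulk media. Our proof of Theorem~\ref{thm:given} uses Minty's monotonicity method \cite{Min} for the same purpose.

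Microstructures which respond to the solution have been homogenised in bulk media with one geometric parameter per cell \cite{GP,WP,EM}. The closest work is that of Eden \cite{Ede}. It treats closed inclusions in $\R^3$, with slow diffusion inside, which deform under osmotic pressure and surface tension. There the motion is parabolic and the interfaces are small graphs on a short time interval. Convergence holds along subsequences, in $L^q$ with respect to the macroscopic variable, and uniqueness of the limit is left open. The idea of transferring convergence from the connected phase to the cell free boundary problems by their stability appears in \cite{Ede}; Lemma~\ref{lem:compact} is of this kind. Local classical solutions of a single Stefan problem with a kinetic condition were constructed in \cite{FH,YL}. We fix the domain locally in time by the transformation of Hanzawa \cite{Han}.

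\paragraph{Structure of the paper}
Section~\ref{sec:model} contains the model and the assumptions. Section~\ref{sec:est} gives the uniform estimates, uniqueness and microscopic existence. The two convergence theorems are proved in Section~\ref{sec:limit}. Appendix~\ref{app} states the linear regularity results that we use.

\paragraph{Notation}
We write $x=(x',x_n)$ and fix $\alpha\in(0,1)$. The norm $\norm{\cdot}_\beta$ is that of the parabolic H\"older space $C^{\beta/2,\beta}$, and $\norm{\cdot}_0$ is the supremum norm. The norms $\norm{\cdot}_{C^{k,\alpha}}$ refer to space only. Constants $C$ and $c>0$ do not depend on $\eps$ or on the channel unless we say so.

\section{The microscopic model}\label{sec:model}

We use cell variables throughout, so that the microscopic problem ($\eps>0$) and the macroscopic problem ($\eps=0$) can be written in the same way.

\paragraph{Description of the reference geometry}
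Let $n\ge2$, $\Sigma=Y=(0,1)^{n-1}$, $\Omega^+=\Sigma\times(0,H)$ and $\Omega^-=\Sigma\times(-H,0)$. For $1/\eps\in\mathbb N$ with $\eps\le H/4$, put $\Omega_\eps^\pm=\Omega^\pm\cap\{|x_n|>\eps\}$. The reference channel is a Lipschitz domain $Z_*\subset Y\times(-1,1)$ at positive distance from $\p Y\times\R$. Its mouths $S^\pm=\p Z_*\cap\{z_n=\pm1\}$ are closures of Lipschitz domains. Its wall is $N=\p Z_*\setminus(S^+\cup S^-)$, with outer normal $\nu_*$. We set $[x']_\eps=\eps\lfloor x'/\eps\rfloor$ and $[x']_0=x'$. A function is \emph{cellwise constant} if it depends on $x'\in\Sigma$ only through $[x']_\eps$. All channel data are cellwise constant.

\paragraph{Description of the evolving geometry}
A \emph{motion} is a measurable, cellwise constant map $\psi\colon[0,T]\times\Sigma\times\overline{Z_*}\to\R^n$ which is $C^1$ in $(t,z)$, injective in $z$ and the identity on $S^\pm$, and which satisfies
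\begin{equation}\label{eq:motion}
|\p_t\psi|+|F|\le C,\qquad J\ge1/C,\qquad\text{where }F=\mathrm D_z\psi,\quad J=\det F.
\end{equation}
We write $Z(t,x')=\psi(t,x',Z_*)$. For $\eps>0$, the physical channel is $([x']_\eps,0)+\eps Z(t,x')$.

\paragraph{The microscopic model}
Let $w$ be the concentration in a rescaled channel and $V=V_\eps/\eps$. The channel equations become
\begin{equation}\label{eq:cell}
\left\{\begin{aligned}
\p_tw_j-\nabla_z\cdot(D_j\nabla_zw_j-w_jq_j)&=g_j(w)&&\text{in }Z(t,x'),\\
-(D_j\nabla_zw_j-w_jq_j)\cdot\nu-w_jV&=h_j(w)&&\text{on }\psi(t,x',N).
\end{aligned}\right.
\end{equation}
With a bar denoting composition with $\psi$, define
\begin{equation}\label{eq:coeff}
\begin{gathered}
A_j=JF^{-1}\bar D_jF^{-\top},\qquad b=JF^{-1}\p_t\psi,\qquad c_j=JF^{-1}\bar q_j-b,\\
\sigma=J|F^{-\top}\nu_*|,\qquad\mathsf g=J\bar g,\qquad\mathsf h=\sigma\bar h.
\end{gathered}
\end{equation}
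On $\Omega^\pm$ we define $J,A_j,c_j,\mathsf g$ in the same way from $D_j^\pm,q_j^\pm,f$, with $\psi$ replaced by the map $x\mapsto(x',\pm\eps+(1-\eps/H)x_n)$ onto $\Omega_\eps^\pm$.

The unknown $u=(u^+,u^\M,u^-)$, with $u^\M=w\circ\psi$, now lives on the disjoint union $\cO=\Omega^+\sqcup(\Sigma\times Z_*)\sqcup\Omega^-$. On $\cO$, the symbol $\nabla$ means $\nabla_x$ in the bulk and $\nabla_z$ in the channels. Omitting the number of components, put
\[
\cL=L^2(\cO),\qquad\cV=H^1(\Omega^+)\times L^2(\Sigma;H^1(Z_*))\times H^1(\Omega^-).
\]
For $\eps\ge0$, let $\cH_\eps$ consist of all $\phi\in\cV$ such that $\phi^\M$ is cellwise constant and
\[
\phi^\M(x',z)=\phi^\pm([x']_\eps+\eps z',0)\qquad\text{for }z\in S^\pm.
\]
Let $H^1_S(Z_*)$ be the space of $H^1$ functions with zero trace on both mouths. Fix a smooth $\zeta$ with $\zeta(1)=1$ and $\zeta=0$ on $(-\infty,0]$, and set
\[
R_\eps\phi(x',z)=\sum_\pm\zeta(\pm z_n)\,\phi^\pm\big([x']_\eps+\eps z',\pm\eps(1\mp z_n)\big).
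\]
Then $\phi\in\cH_\eps$ if and only if $\phi^\M-R_\eps\phi$ is cellwise constant with values in $H^1_S(Z_*)$. On $\cV$ we use the forms
\begin{align*}
\fm(t;u,\phi)&=\int_\cO Ju\cdot\phi,\\
\fa(t;u,\phi)&=\sum_j\int_\cO(A_j\nabla u_j-u_jc_j)\cdot\nabla\phi_j-\int_\cO\mathsf g(u)\cdot\phi+\int_{\Sigma\times N}\mathsf h(u)\cdot\phi .
\end{align*}
We add an index $\eps$ when needed.

\begin{definition}[Weak solution]\label{def:weak}
Let $\eps\ge0$. A function $u\in L^2(0,T;\cH_\eps)$ is a weak solution for the motion $\psi$ and the initial value $U$ if
\begin{equation}\label{eq:weak}
\int_0^T\big(-\fm(t;u,\p_t\phi)+\fa(t;u,\phi)\big)\dd t=\fm(0;U,\phi(0))
\end{equation}
for all $\phi\in L^2(0,T;\cH_\eps)\cap H^1(0,T;\cL)$ with $\phi(T)=0$.
\end{definition}

For $\eps>0$ this is the microscopic problem of \cite{FGPP} after unfolding. For $\eps=0$ it is the macroscopic problem of \cite[Theorem~4.8]{FGPP}. By mollification in time, test functions $\vartheta(t)\phi$ with $\phi\in\cH_\eps$ suffice. A change of variables turns \eqref{eq:weak} into an identity on the moving channels in which $\psi$ does not appear, and a change of parametrisation preserves the class of test functions. So the definition depends only on the sets $Z(t,x')$.

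\paragraph{Assumptions for a prescribed motion}
\begin{enumerate}[label=(P\arabic*)]
\item The maps $\psi_\eps$, $\eps\ge0$, are motions with a common constant in \eqref{eq:motion}. We have $F_\eps\to F_0$ and $\p_t\psi_\eps\to\p_t\psi_0$ in measure on $(0,T)\times\Sigma\times Z_*$, and $\sigma_\eps\to\sigma_0$ in measure on $(0,T)\times\Sigma\times N$.
\item On $(0,T)\times\cO$, the coefficients $\bar D_{j\eps}$ and $\bar q_{j\eps}$ are uniformly bounded and converge in measure to $\bar D_{j0}$ and $\bar q_{j0}$. The $\bar D_{j\eps}$ are uniformly elliptic.
\item The rates $\bar f_\eps,\bar g_\eps,\bar h_\eps$ are uniformly Lipschitz in the concentration $\xi\in\R^m$ and uniformly bounded at $\xi=0$. For each $\xi$ they converge in measure to $\bar f_0,\bar g_0,\bar h_0$.
\item The initial values satisfy $U_\eps\to U_0$ in $\cL$.
\end{enumerate}

\begin{rem}[Comparison of the assumptions]
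These conditions hold in the setting of \cite{FGPP}; for (P4) see Remark~4.5 there. The convergence of the surface element $\sigma_\eps$ is also used in the proof of \cite[Theorem~4.8]{FGPP}, and we read it as part of condition (T4) of that paper.
\end{rem}

\paragraph{Assumptions for free walls}
Fix $\delta\in(0,\frac14)$, which may be arbitrarily small, and define the slabs $P_s=\{|z_n|<1-s\delta\}$. Thus $P_4\subset P_3\subset\dots\subset P_0$.
\begin{enumerate}[label=(F\arabic*)]
\item We have $Z_*=G_*\cap P_0$ for a smooth domain $G_*\Subset Y\times\R$ whose boundary is transversal to the planes $\{z_n=s\}$ with $1-4\delta\le|s|\le1$. The initial channels are $\Psi([x']_\eps,Z_*)$. Here $\Psi$ is smooth on $\overline\Sigma\times\R^n$, and each $\Psi(x',\cdot)$ is a diffeomorphism which is the identity outside a fixed compact subset of $(Y\times\R)\cap P_4$.
\item All diffusivities are symmetric, uniformly elliptic and independent of $t$. The coefficients $D_j^\pm(x)$ and $q_j^\pm(t,x)$ are bounded and measurable. The functions
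\[
f(t,\xi),\quad D_j(x',z),\quad q_j(t,x',z),\quad g(t,x',z,\xi),\quad h(t,x',z,\nu,\xi),\quad v(t,x',z,\nu,\xi)
\]
are smooth for $t\in[0,T]$ and $x'\in\overline\Sigma$, and are evaluated at $[x']_\eps$. We have $v=0$ for $z\notin P_4$.
\item For $\eps\ge0$, the functions $U_\eps\in\cH_\eps$ satisfy $|U_\eps|+|\nabla U_\eps|\le C$ and $\norm{U_\eps^\M(x',\cdot)}_{C^{2,\alpha}(Z_*\cap P_1)}\le C$. On the part of the initial wall in $P_1$, the function $U_\eps^\M\circ\Psi^{-1}$ satisfies the boundary condition in \eqref{eq:cell} with $t=0$ and $V=v$. Finally, $U_0\in C(\overline\cO)$ and $U_\eps\to U_0$ uniformly.
\end{enumerate}

\begin{rem}[Initial values and growth]
No flux compatibility is required at the mouths. Every Lipschitz function $U_0$ with the properties in (F3) has admissible approximations: keep $U_0^\pm$, and correct $U_0^\M([x']_\eps,\cdot)$ by $O(\eps)$ outside $P_1$ to match the values at the mouths. All solutions considered under (F1)--(F3) are bounded. When we apply results for Lipschitz rates to them, we first truncate the rates outside a large ball.
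\end{rem}

\paragraph{Shapes and charts}
A \emph{shape} is a $C^2$ domain $G\Subset Y\times\R$ which coincides with $G_*$ outside $P_4$. Its channel is $G\cap P_0$. We measure its degeneracy by
\[
\kappa(G)=\max\Big\{\sup_{y\ne y'\in\p G}\frac{2|(y'-y)\cdot\nu(y)|}{|y'-y|^2},\ \frac1{\operatorname{dist}(G,\p Y\times\R)}\Big\}.
\]
The first term is the reciprocal of the reach of $\p G$ \cite[Theorem~4.18]{Fed}. So $\kappa$ becomes large exactly when the curvature does, or when the wall approaches itself or the side of its cell. By Taylor's formula, $\kappa$ is continuous under $C^2$ convergence of shapes.

A \emph{chart} consists of a smooth bounded domain $G^\sharp$, equal to $G_*$ outside $P_3$, and a smooth vector field $\mu$ on $\Gamma=\p G^\sharp$. We require that $(s,y)\mapsto y+s\mu(y)$ embeds $[-3,3]\times\Gamma$ into $Y\times\R$ and that $6|\mu|<\delta$. Fix $\chi\in C_c^\infty(-3,3)$ with $\chi(0)=1$ and $|\chi'|\le\frac12$. For $\rho\in C^1(\Gamma)$ with $|\rho|<1$, the formula
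\[
\Theta_\rho(y+s\mu(y))=y+(s+\chi(s)\rho(y))\mu(y),
\]
extended by the identity, defines a diffeomorphism of $\R^n$. A shape $G$ has \emph{height} $\rho$ if $G=\Theta_\rho(G^\sharp)$. In that case $\rho=0$ outside $P_3$ and $\Theta_\rho$ is the identity outside $P_2$.

\begin{lemma}[Finite atlas]\label{lem:atlas}
For each $K$ there are finitely many charts and $r,C>0$ with the following property. If $\kappa(G)\le K$, then in one of these charts every shape $G'$ with $\kappa(G')\le K$, whose boundary is within Hausdorff distance $r$ of $\p G$, has a height with $|\rho|\le\frac12$ and $\norm\rho_{C^2}\le C$. Moreover, $1+\norm\rho_{C^{2,\alpha}}$ and $\norm\nu_{C^{1,\alpha}(\p G')}$ agree up to the factor $C$.
\end{lemma}

\begin{proof}
These shapes satisfy a uniform two-sided ball condition. Their closure in the $C^1$ topology is therefore compact, and on it this topology agrees with Hausdorff convergence of the boundaries. For a domain in the closure, choose a short smooth vector field $\mu$ transversal to its boundary, and obtain $G^\sharp$ by mollifying a defining function inside $P_3$. This gives a chart in which all $C^1$-close domains have heights with $|\rho|\le\frac12$ and $|\nabla\rho|\le1$. Take a finite subcover and a Lebesgue number $r$. The last assertions hold because the second fundamental form is an invertible affine function of $\nabla^2\rho$, with coefficients smooth in $(y,\rho,\nabla\rho)$.
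\end{proof}

In a chart, put $\hw=w\circ\Theta_\rho$ and compute \eqref{eq:coeff} from $\Theta_\rho$ and the normal $\nu^\sharp$ of $\Gamma$. Then \eqref{eq:cell} together with $V=v$ reads
\begin{subequations}\label{eq:chart}
\begin{align}
J\p_t\hw_j-\nabla\cdot(A_j\nabla\hw_j)+c_j\cdot\nabla\hw_j&=J(g_j-w_j\nabla\cdot q_j)\circ\Theta_\rho&&\text{in }G^\sharp\cap P_0,\label{eq:chart1}\\
-A_j\nabla\hw_j\cdot\nu^\sharp&=\sigma\big(h_j+w_j(v-q_j\cdot\nu)\big)\circ\Theta_\rho&&\text{on }\Gamma\cap P_0,\label{eq:chart2}\\
\p_t\rho&=\sH(t,y,\rho,\nabla\rho,\hw)&&\text{on }\Gamma,\label{eq:HJ}
\end{align}
\end{subequations}
where $\sH=v/(\mu\cdot\nu)$ vanishes for $y\notin P_3$. The coefficients $J,A_j$ and the right-hand sides are smooth functions of time, position, $\rho$, $\nabla\rho$ and $\hw$. The same is true of $c_j$, which in addition depends affinely on $\p_t\rho$.

\begin{definition}[Regular channel]
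A regular channel on $[0,T']$ with parameter $x'\in\overline\Sigma$ consists of a $C^2$-continuous family of shapes $G(t)$ with $G(0)=\Psi(x',G_*)$ and a function $w$, continuous up to the whole boundary of the moving channel, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item On closed subslabs of $P_0$, $\nabla w$ is square integrable and $w$ solves \eqref{eq:cell} weakly.
\item In charts, $\norm\rho_{2+\alpha}$ is finite, $\norm\hw_{2+\alpha}$ is finite on closed subslabs of $P_1$, and \eqref{eq:HJ} holds.
\item The initial value $w(0)\circ\Psi$ obeys the bounds in \textup{(F3)}.
\end{enumerate}
\end{definition}

A regular channel with $\kappa(G(t))\le K$ has a natural parametrisation. Let $d(t,\cdot)$ be the signed distance to $\p G(t)$, negative inside, and let $\pi(t,\cdot)$ be the nearest point projection. Take a cut-off $\chi_K$ which equals $1$ near $0$ and vanishes for $2|d|\ge\min\{\delta,1/K\}$, and solve
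\begin{equation}\label{eq:flow}
\p_t\psi=\big(\chi_K(d)\,(V\circ\pi)\,\nabla d\big)(t,\psi),\qquad\psi(0)=\Psi(x',\cdot).
\end{equation}
The vector field is continuous in $t$ with values in $C^1$, and it vanishes outside $P_3$. Since $\p_td=-V\circ\pi$, the map $\psi(t)$ takes $Z_*$ onto $G(t)\cap P_0$. It is the identity outside $P_3$. Lemma~\ref{lem:wall} below shows that \eqref{eq:motion} holds with a constant depending only on $K$ and $\sup|w|$.

\begin{definition}[Regular solution]
Let $\eps\ge0$ and $T'\le T$. A regular solution on $[0,T']$ consists of functions $u^\pm\in C([0,T']\times\overline{\Omega^\pm})$ and a cellwise constant family of regular channels $(G,w)$ with parameters $[x']_\eps$, such that $u=(u^+,w\circ\psi,u^-)$ is a weak solution for the motion \eqref{eq:flow} and the initial value $U_\eps$. For $\eps=0$ we also require that $G$ is $C^2$-continuous and $w$ is continuous, jointly in all variables including $x'\in\overline\Sigma$. We put
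\[
K_\eps(T')=\sup_{t\le T'}\max\Big\{\sup_{x'}\kappa(G(t,x')),\ \norm{u(t)}_{L^\infty(\cO)}\Big\},
\]
and $K_\eps(T')=\infty$ if there is no regular solution on $[0,T']$.
\end{definition}

Regular solutions are unique by Lemma~\ref{lem:unique}, so $K_\eps$ is well defined. The value $K_\eps(0)$ is computed from the initial data.

\section{Existence of microscopic solutions and a priori estimates}\label{sec:est}

\subsection{Energy estimates}

In this subsection, $\psi$ is any motion and the data satisfy the bounds in (P2) and (P3). For smooth $\psi$, Piola's identity gives $\p_tJ=\nabla\cdot b$. Approximating $\psi$ in $C^1$ and using $b=0$ on $S^\pm$, we find for fixed $u,\phi\in\cV$ that $\fm(t;u,\phi)$ has the time derivative
\begin{equation}\label{eq:mdot}
\dot\fm(t;u,\phi)=\int_{\Sigma\times N}(b\cdot\nu_*)\,u\cdot\phi-\int_{\Sigma\times Z_*}b\cdot\nabla(u\cdot\phi).
\end{equation}
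The trace theorem in $W^{1,1}(Z_*)$ gives
\begin{equation}\label{eq:trace}
\norm u_{L^2(\Sigma\times N)}^2\le C\norm u_\cL\norm u_\cV,\qquad|\dot\fm(t;u,\phi)|\le C\big(\norm u_\cL\norm\phi_\cV+\norm u_\cV\norm\phi_\cL\big).
\end{equation}
Put $\fb=\fa+\frac12\dot\fm+\lambda\fm$. By Young's inequality, for all sufficiently large $\lambda$,
\begin{equation}\label{eq:mono}
\fb(t;u,u-\phi)-\fb(t;\phi,u-\phi)\ge c\norm{u-\phi}_\cV^2+c\lambda\norm{u-\phi}_\cL^2\qquad\text{for all }u,\phi\in\cV.
\end{equation}
No condition at the mouths is used here.

\begin{lemma}[Energy identity]\label{lem:energy}
Let $\cW\subset\cV$ be a closed subspace and let $U$ belong to its closure in $\cL$. Suppose that $u\in L^2(0,T;\cW)$ and $\ell\in L^2(0,T;\cW')$ satisfy $\fm(t;u(t),\phi)=\fm(0;U,\phi)+\int_0^t\ell(\phi)\dd s$ for $\phi\in\cW$ and almost all $t$. Then $u\in C([0,T];\cL)$, $u(0)=U$, and
\[
\tfrac{\mathrm d}{\mathrm dt}\fm(t;u,u)=2\ell(u)-\dot\fm(t;u,u).
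\]
\end{lemma}

\begin{proof}
The operator $M(t)\colon\cW\to\cW'$ defined by $\fm$ is Lipschitz in $t$, and $(Mu)'=\ell$. Reflect $M$ and $u$ evenly at $0$ and $T$, and let $u^r=\vartheta_r*u$ be a mollification in time. The commutator
\[
(Mu^r)'-(\vartheta_r*(Mu))'=M'u^r+\int\vartheta_r'(\cdot-s)\big(M(\cdot)-M(s)\big)u(s)\dd s
\]
is bounded in $L^2(\cW')$ by $C\norm u_{L^2(\cW)}$. It tends to zero for smooth $u$, and hence for all $u$. Thus $(Mu^r)'\to\ell$ in $L^2(0,T;\cW')$. For $e$ smooth in time, $\frac{\mathrm d}{\mathrm dt}\fm(e,e)=2\langle(Me)',e\rangle-\dot\fm(e,e)$. Applied to $u^r-u^{r'}$, this shows that $u^r$ converges in $C([0,T];\cL)$. Applied to $u^r$, it gives the identity. Finally, $\fm(0;u(0)-U,\cdot)=0$ on $\cW$ implies $u(0)=U$.
\end{proof}

\begin{lemma}[Weak solutions]\label{lem:weak}
For $\eps\ge0$ and $U\in\cL$ with $U^\M$ cellwise constant, there is a unique weak solution. It satisfies
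\begin{gather}
\tfrac12\ee^{-2\lambda t}\fm(t;u,u)+\int_0^t\ee^{-2\lambda s}\fb(s;u,u)\dd s=\tfrac12\fm(0;U,U),\label{eq:identity}\\
\norm u_{C([0,T];\cL)}+\norm u_{L^2(0,T;\cV)}\le C,\qquad\int_0^{T-r}\norm{u(t+r)-u(t)}_\cL^2\dd t\le Cr,\label{eq:apriori}
\end{gather}
where $C$ depends on $\norm U_\cL$.
\end{lemma}

\begin{proof}
First evaluate the rates at a given function and substitute $u=\ee^{\lambda t}\tilde u$. On the diagonal, the resulting space--time form equals $\frac12\fm(0;\phi,\phi)+\int_0^T\fb(\phi,\phi)\dd t$, with the rates omitted from $\fb$. It is coercive, so Lions' theorem \cite[Chapter~III, Theorem~1.1]{Lio} gives a solution. By Lemma~\ref{lem:energy}, \eqref{eq:trace} and \eqref{eq:mono}, this solution is unique, and it depends on the given function with Lipschitz constant $C\lambda^{-1/2}$ in the norm $(\int_0^T\ee^{-2\lambda t}(\norm\cdot_\cV^2+\lambda\norm\cdot_\cL^2)\dd t)^{1/2}$. For large $\lambda$, Banach's theorem applies.

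Lemma~\ref{lem:energy} gives \eqref{eq:identity}, and \eqref{eq:mono} with $\phi=0$ gives the first bound. For the second we argue as in \cite{AL}. With $e=u(t+r)-u(t)$,
\[
\fm(t+r;e,e)=-\int_t^{t+r}\big(\fa(s;u(s),e)+\dot\fm(s;u(t),e)\big)\dd s.
\]
Integrate in $t$ and use the first bound.
\end{proof}

\subsection{Estimates for the walls}

For the rest of this section we assume (F1)--(F3). The following estimate concerns one channel and uses no information at its mouths.

\begin{lemma}[Persistence of regularity]\label{lem:wall}
Let $(G,w)$ be a regular channel on $[0,T']$ with $\kappa(G)\le K$ and $|w|\le K$, and let $P\subset P_1$ be a closed slab. In the charts of Lemma~\ref{lem:atlas},
\[
\norm\rho_{2+\alpha}+\sup_t\norm{\p_t\rho}_{C^{1,\alpha}}+\norm\hw_{2+\alpha;P}\le C,
\]
where $C$ depends only on $K$, $P$, $T$ and the data.
\end{lemma}

\begin{proof}
We may assume $P\supset P_2$. Since $|V|\le C$, there is $\tau=\tau(K)$ such that one chart serves on any time interval of length $2\tau$. Fix $t_1\le T'$, use such a chart on $[t_1-2\tau,t_1]\cap[0,T']$, and put $t_0=\max\{0,t_1-\tau\}$. Each use of Lemma~\ref{lem:par} shrinks the slab, and also the time interval unless it starts at $0$. We arrange that $[t_0,t_1]\times P$ remains at the end.

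\emph{Step 1: first derivatives.} We know that $\norm\rho_{C^2}+|\p_t\rho|\le C$. By interpolation, $\nabla\rho$ is Lipschitz in space and $\frac12$-H\"older in time. The same holds for $J$ and $A_j$, and $c_j$ is bounded. Lemma~\ref{lem:par}(i) bounds $\norm\hw_\beta$ for some $\beta\in(0,\alpha]$. Lemma~\ref{lem:par}(ii), used first with $\beta$ and then with $\alpha$, gives $\norm\hw_{1+\alpha}\le C$.

\emph{Step 2: second derivatives.} Let $\Lambda(t)=\sup_{s\le t}\norm\nu_{C^{1,\alpha}(\p G(s))}\ge1$. Fix $t\in[t_0,t_1]$, write $\Lambda=\Lambda(t)$, and take all norms over times up to $t$. We claim that
\begin{equation}\label{eq:tame}
\norm\hw_{2+\alpha}\le C\Lambda.
\end{equation}
By \eqref{eq:HJ} and Step~1, $\norm{\p_t\rho}_{C^1}+\norm{\p_t\rho}_\alpha\le C$ and $\norm{\p_t\rho}_{C^{1,\alpha}}\le C\Lambda$. Interpolation between $C^{1,\alpha}$ and $C^{2,\alpha}$ then gives $\norm{\nabla^2\rho}_\alpha\le C\Lambda$. Write \eqref{eq:chart1}--\eqref{eq:chart2} as
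\[
\p_t\hw_j-J^{-1}A_j:\nabla^2\hw_j=\Phi_0,\qquad A_j\nu^\sharp\cdot\nabla\hw_j=\Phi_N.
\]
The derivatives $\nabla^2\rho$ enter $\Phi_0$, $\nabla A_j$ and $\nabla\Phi_N$ only linearly. Hence
\[
\norm{J^{-1}A_j}_\alpha+\norm{\Phi_0}_0+\sup_s\norm{(A_j,\Phi_N)}_{C^1}\le C,\qquad\norm{\Phi_0}_\alpha+\norm{(A_j,\Phi_N)}_{1+\alpha}\le C\Lambda.
\]
Let $r=c\Lambda^{-1/(1+\alpha)}$ with $c$ small. Around any point $(\bar t,\bar z)$, consider
\[
W(s,z)=r^{-1}\big(\hw(\bar t+r^2s,\bar z+rz)-\hw(\bar t,\bar z)\big)
\]
on the backward unit cylinder, intersected with its domain of definition. By Step~1, $|W|\le C$. The source in the equation for $W$ is $r\Phi_0$, and the boundary datum is $\Phi_N$. Scaling multiplies the top seminorms of these data, and of the boundary coefficient, by $r^{1+\alpha}$. So all norms entering Lemma~\ref{lem:par}(iii), including that of the initial value, are bounded independently of $\Lambda$. Thus $\norm W_{2+\alpha}\le C$ on the half cylinder. Scaling back, $\nabla^2\hw$ and $\p_t\hw$ are bounded by $C/r$, and their H\"older quotients at parabolic distances below $r/2$ are bounded by $Cr^{-1-\alpha}$. At larger distances the same bound follows from the bound $C/r$. This proves \eqref{eq:tame}.

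\emph{Step 3: the wall.} Choose finitely many smooth vector fields $X$ spanning the tangent spaces of $\Gamma$. Let $\sH_p$ and $\sH_\xi$ be the derivatives of $\sH$ in its last two arguments. Differentiating \eqref{eq:HJ} gives
\[
\p_t(X\rho)-\sH_p\cdot\nabla(X\rho)=\sH_X+\sH_\xi\cdot X\hw,
\]
where $\sH_X$ is a smooth function of $(t,y,\rho,\nabla\rho,\hw)$. At time $t$, the compositions $\sH_p,\sH_X,\sH_\xi$ are bounded by $C$ in $C^1$ and by $C\Lambda(t)$ in $C^{1,\alpha}$. By \eqref{eq:tame} and the inequality $\norm{e_1e_2}_{C^{1,\alpha}}\le C(\norm{e_1}_{C^0}\norm{e_2}_{C^{1,\alpha}}+\norm{e_2}_{C^0}\norm{e_1}_{C^{1,\alpha}})$, the right-hand side is bounded by $C\Lambda(t)$ in $C^{1,\alpha}$. Since $\norm{X\rho}_{C^1}\le C$, Lemma~\ref{lem:transport} yields
\[
\Lambda(t)\le C\Lambda(t_0)+C\int_{t_0}^t\Lambda(s)\dd s\qquad(t_0\le t\le t_1).
\]
Gronwall's inequality gives $\Lambda(t_1)\le C\Lambda(t_0)$. After at most $1+T/\tau$ steps we obtain $\Lambda(T')\le C$, and Step~2 completes the proof.
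\end{proof}

\subsection{H\"older estimates up to the membrane}

We first study a scalar linear problem. Let $J$ and $A$ be real, measurable and time-independent on $\cO$, and cellwise constant on $\Sigma\times Z_*$. Assume that $A$ is symmetric and $C^{-1}\le J,A\le C$. Take $\gamma\in(0,\frac12]$ and the Morrey norm $\norm\cdot_*$ from Lemma~\ref{lem:morrey}, and put $p=6n/\gamma$. For $\bPhi=(\Phi,\Phi_0)\in L^p(\cO)^{n+1}$ we seek $e\in\cH_\eps$ with
\begin{equation}\label{eq:res}
\int_\cO A\nabla e\cdot\nabla\overline\phi+\lambda Je\overline\phi=\ell_{\bPhi}(\phi):=\int_\cO\Phi\cdot\nabla\overline\phi+\Phi_0\overline\phi\qquad\text{for all }\phi\in\cH_\eps.
\end{equation}
Here functions may be complex-valued, and $\overline\phi$ is the complex conjugate.

\begin{lemma}[Elliptic estimate]\label{lem:ell}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$ and $\lambda=1$, the solution of \eqref{eq:res} satisfies $\norm{e^\pm}_{C^{0,\gamma}(\Omega^\pm)}\le C\norm\bPhi_{L^p(\cO)}$.
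\end{lemma}

\begin{proof}
We may take $\bPhi$ real and, after averaging, cellwise constant with values $\bPhi_k$ in the cells $\eps(k+Y)$. Note that $\norm\cdot_*\le C\norm\cdot_{L^p}$, since $n/p\le1-\gamma$. Let $\mathcal X$ be the space of pairs $e=(e^+,e^-)$ with finite norm $\norm e_{\mathcal X}=\norm e_{L^\infty}+\norm{\nabla e}_*$.

Given $e\in\mathcal X$, let $e_k\in H^1(Z_*)$ agree with $R_\eps e$ on the mouths and satisfy \eqref{eq:res} in the $k$th channel for test functions in $H^1_S(Z_*)$. By scaling, $\norm{\nabla_zR_\eps e}_*\le C(\norm e_{L^\infty}+\eps^\gamma\norm e_{\mathcal X})$ in each channel. Lemma~\ref{lem:morrey}, applied to $e_k-R_\eps e$, gives
\[
\beta_k:=\norm{e_k}_{L^\infty}+\norm{\nabla e_k}_*+\norm{\bPhi_k}_*\le C\big(\norm e_{L^\infty}+\eps^\gamma\norm e_{\mathcal X}+\norm{\bPhi_k}_{L^p(Z_*)}\big).
\]
Hence
\begin{equation}\label{eq:B}
B:=\Big(\eps^{n-1}\sum_k\beta_k^p\Big)^{1/p}\le C\big(\norm e_{L^\infty}+\eps^\gamma\norm e_{\mathcal X}+\norm\bPhi_{L^p(\cO)}\big).
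\end{equation}

Define a pair $\cS e$ by two Neumann problems in the bulk: we require \eqref{eq:res} for all test functions $(\phi^+,R_\eps\phi,\phi^-)$, with $\cS e$ inserted in the bulk and $e_k$ in the channels. A fixed point of $\cS$, together with its $e_k$, solves \eqref{eq:res}.

Consider $\Omega^+$; the other side is the same. After the substitution $x=(\eps k+\eps z',\eps(1-z_n))$, the channel terms in the equation for $\cS e$ take the form
\[
\int_{\Sigma\times(0,\eps)}E\cdot\nabla\phi^++\eps^{-1}E_0\,\phi^+.
\]
Here $|E|+|E_0|\le C(|e_k|+|\nabla_ze_k|+|\bPhi_k|)$ at corresponding points, and we extend $E,E_0$ by zero. Put $E_1(x)=\eps^{-1}\int_0^{x_n}E_0(x',s)\dd s$. If $\vartheta(x_n)$ equals $1$ on $[0,H/2]$ and vanishes at $H$, then
\[
\int_{\Omega^+}\eps^{-1}E_0\,\phi^+=-\int_{\Omega^+}E_1\,\p_n(\vartheta\phi^+),\qquad|E_1(x)|^2\le\frac1\eps\int_0^\eps|E_0(x',s)|^2\dd s.
\]
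We claim that $\norm{(E,E_1)}_*\le CB$. For $r\le\eps$, cover $B_r'\times(0,\eps)$, where $B_r'$ is the projection of a ball $B_r$, by $C\eps/r$ balls of radius $r$. Since $\max_k\beta_k\le\eps^{-(n-1)/p}B$, we obtain
\[
\int_{B_r}|E|^2+|E_1|^2\le C\eps^n\Big(\frac r\eps\Big)^{n-2+2\gamma}\max_k\beta_k^2\le Cr^{n-2+2\gamma}B^2.
\]
For $r\ge\eps$, we sum over the at most $C(r/\eps)^{n-1}$ cells meeting $B_r'$. H\"older's inequality gives
\[
\int_{B_r}|E|^2+|E_1|^2\le Cr\eps^{n-1}\sum\beta_k^2\le Cr^{n-2(n-1)/p}B^2.
\]
Only bounded $r$ matter, so the claim follows.

Write $\cS e=\cS_1e+\cS0$ with $\cS_1$ linear. Lemma~\ref{lem:morrey} and \eqref{eq:B} give $\norm{\cS0}_{\mathcal X}\le C\norm\bPhi_{L^p}$. They also give, for small $\eps$,
\[
\norm{\cS_1e}_{\mathcal X}\le C\norm e_{L^\infty}+C\eps^\gamma\norm e_{\mathcal X}\le\tfrac12\norm e_{\mathcal X}+C\norm e_{L^2},
\]
where we interpolated $L^\infty$ between $L^2$ and $C^{0,\gamma}$. Therefore
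\[
\norm e_{\mathcal X}\le2\norm{(I-s\cS_1)e}_{\mathcal X}+C\norm e_{L^2}\qquad\text{for }0\le s\le1.
\]
Since $\mathcal X$ embeds compactly into $L^2$, each $I-s\cS_1$ is semi-Fredholm. Its index does not depend on $s$ \cite[Theorem~IV.5.17]{Kat} and is thus zero. The operator $I-\cS_1$ is injective because \eqref{eq:res} is coercive, so it is bijective. Hence the bulk part of the solution of \eqref{eq:res} lies in $\mathcal X$. The last display and the energy bound $\norm e_{L^2}\le C\norm\bPhi_{L^2}$ finish the proof.
\end{proof}

\begin{lemma}[Parabolic estimate]\label{lem:parab}
Let $0<\eps\le\eps_0$ and $T'\le T$. If $e\in L^2(0,T';\cH_\eps)$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\int_\cO Je\overline\phi+\int_\cO A\nabla e\cdot\nabla\overline\phi=\ell_{\bPhi(t)}(\phi)\quad\text{for }\phi\in\cH_\eps,\qquad e(0)=0,
\]
then $\norm{e^\pm}_{C^{1/4}([0,T'];C^{0,\gamma/8}(\Omega^\pm))}\le C\norm\bPhi_{L^\infty(0,T';L^p(\cO))}$.
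\end{lemma}

\begin{proof}
We first estimate the solution $e$ of \eqref{eq:res}, by the usual test for sectoriality in $L^p$ (see \cite{Ouh}). Let $\omega=\min\{|e|,L\}^{p-2}$ and $\phi=\omega e\in\cH_\eps$. Then
\[
\operatorname{Re}(A\nabla e\cdot\nabla\overline\phi)\ge c\,\omega|\nabla e|^2,\qquad|\nabla\phi|\le(p-1)\omega|\nabla e|.
\]
So $\int A\nabla e\cdot\nabla\overline\phi$ lies in a fixed sector of half-angle less than $\pi/2$. There is therefore $\theta>\pi/2$ such that, for $|\arg\lambda|\le\theta$ and $|\lambda|\ge1$,
\[
\int_\cO\omega\big(|\lambda||e|^2+|\nabla e|^2\big)\le C|\ell_{\bPhi}(\phi)|\le C\int_\cO\omega|\bPhi|(|e|+|\nabla e|).
\]
Young's inequality gives $|\lambda|\int\omega|e|^2\le C\int\omega|\bPhi|^2$. We apply H\"older's inequality, use $\omega^{p/(p-2)}\le\omega|e|^2$, and let $L\to\infty$. The result is $\norm e_{L^p}\le C|\lambda|^{-1/2}\norm\bPhi_{L^p}$.

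Lemma~\ref{lem:ell}, with $\Phi_0+(1-\lambda)Je$ in place of $\Phi_0$, now gives $\norm{e^\pm}_{C^{0,\gamma}}\le C|\lambda|^{1/2}\norm\bPhi_{L^p}$. Since $n/p=\gamma/6$, interpolation yields
\begin{equation}\label{eq:resolvent}
\norm{e^\pm}_{C^{0,\gamma/8}}\le C\norm{e^\pm}_{L^p}^{3/4}\norm{e^\pm}_{C^{0,\gamma}}^{1/4}\le C|\lambda|^{-1/4}\norm\bPhi_{L^p}.
\end{equation}

The form generates an analytic semigroup $S(t)$ on the antidual of $\cH_\eps$, and the solution of the parabolic problem is $\int_0^tS(t-s)\ell_{\bPhi(s)}\dd s$; see \cite[Chapter~1]{Ouh}. Write $S(t)$ as the integral of $\ee^{\lambda t}/(2\pi\mathrm i)$ times the resolvent, along the rays $\arg\lambda=\pm\theta$ joined by an arc of radius $\max\{1,1/t\}$. By \eqref{eq:resolvent},
\[
\norm{(S(t)\ell_{\bPhi})^\pm}_{C^{0,\gamma/8}}+t\norm{(S'(t)\ell_{\bPhi})^\pm}_{C^{0,\gamma/8}}\le Ct^{-3/4}\norm\bPhi_{L^p}\qquad(0<t\le T).
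\]
The assertion follows, because $\int_0^\infty\min\{s^{-3/4},rs^{-7/4}\}\dd s\le Cr^{1/4}$.
\end{proof}

\begin{cor}[Equicontinuity]\label{cor:holder}
Let $0<\eps\le\eps_0$ and consider a regular solution on $[0,T']$ with $\kappa(G)\le K$ and $|u|\le K$. Then $u^\pm$, and $u^\M(\cdot,x',\cdot)$ for every $x'$, are H\"older continuous on $[0,T']\times\overline{\Omega^\pm}$ and $[0,T']\times\overline{Z_*}$, respectively. The exponent and the norms depend only on $K$, $T$ and the data.
\end{cor}

\begin{proof}
We use Lemma~\ref{lem:parab} with the coefficients $J,A_j$ at time $0$, so $\eps_0$ does not depend on $K$. Let $\eta=1$ in the bulk. In the channels, let $\eta(z_n)$ be smooth, equal to $1$ outside $P_1$ and to $0$ on $P_2$. On the support of $\eta$ the coefficients do not depend on time, and in the channels $A_j=D_j$ is smooth there.

Put $e=u_j-U_{\eps,j}$ and test the $j$th equation with $\eta\phi$, where $\phi\in\cH_\eps$. In each channel, integration by parts gives
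\[
\int_{Z_*}A_j\nabla e\cdot\nabla(\eta\phi)-A_j\nabla(\eta e)\cdot\nabla\phi=-\int_{Z_*}e\big(A_j\nabla\eta\cdot\nabla\phi+\nabla\cdot(\phi A_j\nabla\eta)\big)+\int_Ne\phi\,A_j\nabla\eta\cdot\nu_*.
\]
Since $u$, $U_\eps$ and $\nabla U_\eps$ are bounded, $\eta e$ solves the problem in Lemma~\ref{lem:parab} with a right-hand side $\ell_{\bPhi}(\phi)+\int_{\Sigma\times N}\Phi_N\phi$, where $|\bPhi|+|\Phi_N|\le C$. The wall term is a bounded functional on $L^1((0,T')\times\Sigma;W^{1,1}(Z_*))$. By the Hahn--Banach theorem it can be absorbed into a bounded $\bPhi$. This proves the assertion in the bulk.

The values of each channel concentration on the mouths are now uniformly H\"older continuous, and its initial value is Lipschitz. Lemma~\ref{lem:par}(i), applied to \eqref{eq:chart1}--\eqref{eq:chart2}, gives a H\"older bound for $\hw$ on the whole channel. It carries over to $u^\M$, since $\Theta_{\rho(t)}^{-1}\circ\psi(t)$ is uniformly Lipschitz in $(t,z)$.
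\end{proof}

\subsection{Uniqueness and local existence}

\begin{lemma}[Uniqueness]\label{lem:unique}
For each $\eps\ge0$ there is at most one regular solution on $[0,T']$. Moreover, two regular channels coincide if they have the same parameter, the same initial value and the same values on $[0,T']\times S^\pm$.
\end{lemma}

\begin{proof}
Let $K$ bound $\kappa$ and the concentrations for both solutions, and suppose that they agree up to time $t_0$. We show that they agree up to $t_0+\tau$, with $\tau=\tau(K)>0$. For each $x'$, choose measurably a chart from Lemma~\ref{lem:atlas} which serves for both solutions on this interval. Lemma~\ref{lem:wall} applies to both.

\emph{Step 1: the walls.} Fix $x'$ and $t\le t_0+\tau$. Put $\varrho=\rho^1-\rho^2$, $\hat e=\hw^1-\hw^2$ and
\[
\mathsf N(t,x')=\sup_{t_0\le s\le t}\big(\norm{\varrho(s)}_{C^{1,\alpha}}+\norm{\p_t\varrho(s)}_{C^{0,\alpha}}\big),\qquad\mathsf E=\norm{\hat e}_{1+\alpha;[t_0,t]\times(G^\sharp\cap P_2)}.
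\]
Subtracting the two equations \eqref{eq:HJ} gives $\p_t\varrho+a\cdot\nabla\varrho=a_0\varrho+a_1\cdot\hat e$. The coefficients are bounded in $C^{1,\alpha}$ and vanish outside $P_3$. Lemma~\ref{lem:transport} and Gronwall's inequality yield $\norm\varrho_{C^{1,\alpha}}\le C\tau\mathsf E$. Since $\hat e(t_0)=0$, we also have $\norm{\hat e}_{C^1}\le C\tau^{\alpha/2}\mathsf E$ in $P_2$. The equation for $\varrho$ then gives $\mathsf N\le C\tau^{\alpha/2}\mathsf E$. By interpolation, $\norm\varrho_\alpha+\norm{\nabla\varrho}_\alpha\le C\mathsf N$.

Next subtract the equations \eqref{eq:chart1}--\eqref{eq:chart2}. We obtain
\begin{align*}
J^1\p_t\hat e_j-\nabla\cdot(A_j^1\nabla\hat e_j+\Phi)+c_j^1\cdot\nabla\hat e_j&=(B_0\hat e)_j+\Phi_0,\\
(A_j^1\nabla\hat e_j+\Phi)\cdot\nu^\sharp&=(B_N\hat e)_j+\Phi_N,
\end{align*}
where $\Phi=(A_j^1-A_j^2)\nabla\hw_j^2$, and $\norm{B_0}_0+\norm{B_N}_\alpha\le C$ in $P_{3/2}$. The terms $\Phi,\Phi_0,\Phi_N$ collect the differences of the geometric coefficients. They vanish outside $P_2$, and $\Phi,\Phi_N$ vanish at $t_0$. As $\norm{\hw^2}_{2+\alpha}\le C$ in $P_2$, we have $\norm\Phi_\alpha+\norm{\Phi_N}_\alpha+\norm{\Phi_0}_0\le C\mathsf N$. Extend $\hat e$ and these data by zero to earlier times, and extend the coefficients constantly. Lemma~\ref{lem:par}(ii) and Remark~\ref{rem:system} give $\mathsf E\le C(\norm{\hat e}_{L^2}+\mathsf N)$. For small $\tau$ we conclude that
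\begin{equation}\label{eq:N}
\mathsf N(t,x')\le C\norm{\hat e}_{L^2((t_0,t)\times(G^\sharp\cap P_0))}.
\end{equation}

\emph{Step 2: the concentrations.} Parametrise the two solutions by
\begin{equation}\label{eq:repar}
\psi^i(t)=\Theta_{\rho^i(t)}\circ\Theta_{\rho(t_0)}^{-1}\circ\psi(t_0),
\end{equation}
and let $e=u^1-u^2$ on $\cO$. Then $e^\M$ differs from $\hat e$ by a fixed bi-Lipschitz change of variables. For $\phi\in\cH_\eps$,
\begin{multline*}
\tfrac{\mathrm d}{\mathrm dt}\fm^1(e,\phi)+\fa^1(u^1,\phi)-\fa^1(u^2,\phi)\\
=(\fa^2-\fa^1)(u^2,\phi)+(\dot\fm^2-\dot\fm^1)(u^2,\phi)+(\fm^2-\fm^1)(\p_tu^2,\phi).
\end{multline*}
By \eqref{eq:coeff} and \eqref{eq:mdot}, the coefficients on the right are bounded by $C\mathsf N$. They vanish outside $P_2$, and $u^2,\nabla u^2,\p_tu^2$ are bounded in $P_2$. So the right-hand side is at most $C\norm{\mathsf N(t,\cdot)}_{L^2(\Sigma)}\norm\phi_\cV$. Lemma~\ref{lem:energy}, \eqref{eq:mono} and \eqref{eq:N} give $\norm{e(t)}_\cL^2\le C\int_{t_0}^t\norm e_\cL^2\dd s$. Hence $e=0$ and $\varrho=0$.

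\emph{Step 3: a single channel.} Step~1 is unchanged. Outside $P_2$, each $e_j$ solves a linear equation with bounded volume and wall data. It is continuous and vanishes on the mouths. For $s>0$ we may therefore test with $\eta^2(|e_j|-s)_+\operatorname{sign}e_j$, where $\eta$ is the cut-off from Corollary~\ref{cor:holder}. This bounds $\iint_{\{|e_j|>s\}}\eta^2|\nabla e_j|^2$ independently of $s$. Thus $e\in L^2(t_0,t_0+\tau;H^1_S(Z_*))$. Functions vanishing near the mouths are dense in $H^1_S(Z_*)$, so Step~2 applies with $H^1_S(Z_*)$ in place of $\cH_\eps$.
\end{proof}

\begin{lemma}[Existence and continuation]\label{lem:exist}
Let $0<\eps\le\eps_0$. If $0\le t_0<T$ and $K_\eps(t_0)<\infty$, then $K_\eps(t_1)<\infty$ for some $t_1>t_0$. If $K_\eps$ is bounded on $[0,t_0)$, then $K_\eps(t_0)<\infty$.
\end{lemma}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:wall}, Corollary~\ref{cor:holder} and \eqref{eq:apriori}. For the first, constants may depend on $\eps$ and on the state at $t_0$. Choose a chart for each of the finitely many channels, with $|\rho(t_0)|\le\frac12$. Let $\eta_1$ be a cut-off with support in $P_2$ which equals $1$ on $P_3$. Let $\mathcal B$ be the set of families of functions $\omega$ on $[t_0,t_0+\tau]\times\Gamma$, one for each channel, with
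\[
\omega(t_0)=\eta_1\hw(t_0),\qquad\norm\omega_{2+\alpha}\le L.
\]
For large $L$, this set is non-empty, convex and compact in the supremum norm.

Given $\omega\in\mathcal B$, solve $\p_t\rho=\sH(t,y,\rho,\nabla\rho,\omega)$ by characteristics. The characteristic field for $(y,\rho,\nabla\rho)$ is continuous in $t$ and locally bounded in $C^{1,\alpha}$ by $C(L)$, and its initial values are of class $C^{1,\alpha}$. So its flow is within $C(L)\tau$ of the identity in $C^{1,\alpha}$. For $\tau\le\tau(L)$ we obtain a solution with $|\rho|\le\frac34$ and $\norm\rho_{C^{2,\alpha}}\le C_0$, where $C_0$ does not depend on $L$. For small $\tau$ we also have $\norm{\omega(t)-\omega(t_0)}_{C^2}\le1$. The equation and interpolation then bound $\norm{\p_t\rho}_{C^{1,\alpha}}$ and $\norm\rho_{2+\alpha}$ independently of $L$.

The distance $\mathsf d(t)$ from $y+\rho(t,y)\mu(y)$ to $\R^n\setminus P_4$ satisfies $|\mathsf d'|\le C|\p_t\rho|\le C\mathsf d$. Hence points outside $P_4$ stay at rest, and no point leaves $P_4$. Thus $\rho(t)$ is the height of a shape.

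Use the motion \eqref{eq:repar} for this $\rho$, with normal velocity $V$, and the wall rate $h+wv-wV$. Truncate $f$, $g$, $h$ and $wv$ smoothly for $|\xi|\ge\norm{u(t_0)}_{L^\infty}+1$. Lemma~\ref{lem:weak} gives a unique weak solution starting from $u(t_0)$. In the channels it solves the truncated form of \eqref{eq:chart1}--\eqref{eq:chart2}, and its initial value satisfies \eqref{eq:chart2} in $P_1$. By Lemma~\ref{lem:par}(i) on the whole microscopic domain, with the channels in chart coordinates, the solution is bounded and H\"older continuous. Parts (ii) and (iii) then bound $\norm\hw_{2+\alpha}$ on closed subslabs of $P_1$. These bounds do not depend on $L$ or $\tau$.

Choose first $L$ large and then $\tau$ small. The truncation is then inactive, and $\omega\mapsto\eta_1\hw|_\Gamma$ maps $\mathcal B$ into itself. The map is continuous. Indeed, uniform convergence in $\mathcal B$ implies convergence in $C([t_0,t_0+\tau];C^2)$, so the heights converge in $C^1$ with respect to $(t,y)$. The concentrations then converge by the bounds above and uniqueness of weak solutions. Schauder's theorem gives a fixed point, which solves \eqref{eq:chart}. At $t_0$, its time derivatives agree with those of the earlier solution by the equations, so it extends that solution regularly.
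\end{proof}

\section{Limit passage and identification of the macroscopic model}\label{sec:limit}

\subsection{Convergence for a prescribed motion}

\begin{lemma}[Convergence of the spaces]\label{lem:spaces}
If $\phi_\eps\in L^2(0,T;\cH_\eps)$ converges weakly in $L^2(0,T;\cV)$, its limit lies in $L^2(0,T;\cH_0)$. Every $\phi\in\cH_0$ is the strong limit in $\cV$ of functions $\Pi_\eps\phi\in\cH_\eps$.
\end{lemma}

\begin{proof}
For $W\in H^1(Y\times(0,1))$, the trace and Poincar\'e inequalities give $\int_Y\norm{W-W(y',0)}_{H^1}^2\dd y'\le C\norm{\nabla W}_{L^2}^2$. Rescaling to the cubes of side $\eps$ adjacent to $\Sigma$ and summing, we find
\[
\norm{R_\eps\phi-R_0\phi}_{L^2(\Sigma;H^1(Z_*))}\le C\sqrt\eps\,\norm\phi_\cV.
\]
This gives the first assertion. For the second, keep $\phi^\pm$, and in the channels take $R_\eps\phi$ plus the average of $\phi^\M-R_0\phi$ over each cell of $\Sigma$.
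\end{proof}

\begin{theorem}[Prescribed motion]\label{thm:given}
Assume \textup{(P1)--(P4)}, and let $u_\eps$, $\eps\ge0$, be the weak solutions. Then
\[
\sup_{0\le t\le T}\norm{u_\eps(t)-u_0(t)}_\cL+\norm{u_\eps-u_0}_{L^2(0,T;\cV)}\longrightarrow0\qquad\text{as }\eps\to0.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: weak limits.} By \eqref{eq:apriori}, along a subsequence, $u_\eps\rightharpoonup u$ in $L^2(0,T;\cV)$ and $\fa_\eps(u_\eps,\cdot)\rightharpoonup\ell$ in $L^2(0,T;\cV')$. We have $u\in L^2(0,T;\cH_0)$. Let $t_\eps\to t$ in $[0,T]$. Since $J_\eps\to J_0$ in measure and the forms $\fm_\eps$ on $\cV$ are uniformly Lipschitz in time,
\begin{equation}\label{eq:mconv}
\fm_\eps(t_\eps;\phi,\phi')\to\fm_0(t;\phi,\phi').
\end{equation}
This holds first on $\cV$, and then on $\cL$ by density. Test the equation with $\Pi_\eps\phi$. In the limit we obtain $\fm_0(t;u,\phi)=\fm_0(0;U_0,\phi)-\int_0^t\ell(\phi)\dd s$ for $\phi\in\cH_0$. By Lemma~\ref{lem:energy}, $u\in C([0,T];\cL)$ and
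\begin{equation}\label{eq:limid}
\tfrac12\ee^{-2\lambda t}\fm_0(t;u,u)+\int_0^t\ee^{-2\lambda s}\big(\ell(u)+\tfrac12\dot\fm_0(u,u)+\lambda\fm_0(u,u)\big)\dd s=\tfrac12\fm_0(0;U_0,U_0).
\end{equation}
The same test and the density of $\cH_0$ in $\cL$ show that
\begin{equation}\label{eq:weakt}
\fm_\eps(t_\eps;u_\eps(t_\eps),\phi)\to\fm_0(t;u(t),\phi)\qquad\text{for all }\phi\in\cL.
\end{equation}

\emph{Step 2: the derivative of the Jacobian.} Let $y_\eps=u_\eps$ or $y_\eps=u$. We claim that
\begin{equation}\label{eq:mdotconv}
\Delta_\eps(y_\eps):=\int_0^T(\dot\fm_\eps-\dot\fm_0)(y_\eps,\phi)\dd t\to0\qquad\text{for }\phi\in L^2(0,T;\cV).
\end{equation}
By density we may assume $\phi\in C_c^1((0,T);\cV)$. Let $y_\eps^r$ be a mollification in time. For fixed small $r$,
\[
\Delta_\eps(y_\eps^r)=-\int_0^T\!\!\int_\cO(J_\eps-J_0)\,\p_t(y_\eps^r\cdot\phi)\to0.
\]
For $\Delta_\eps(y_\eps-y_\eps^r)$ we use \eqref{eq:mdot}. The volume part tends to zero, because $b_\eps\to b_0$ boundedly in measure. By \eqref{eq:trace}, the wall part is at most $C\norm{y_\eps-y_\eps^r}_{L^2(\operatorname{supp}\phi;\cL)}^{1/2}$. By \eqref{eq:apriori}, this tends to zero with $r$, uniformly in $\eps$. The claim follows. It remains true if $\phi$ is replaced by a strongly convergent sequence.

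\emph{Step 3: monotonicity.} Put $e_\eps=u_\eps-u$ and
\[
X_\eps=\tfrac12\ee^{-2\lambda t_\eps}\fm_\eps(t_\eps;e_\eps,e_\eps)+\int_0^{t_\eps}\ee^{-2\lambda s}\big(\fb_\eps(u_\eps,e_\eps)-\fb_\eps(u,e_\eps)\big)\dd s.
\]
Expand $X_\eps$. By \eqref{eq:identity}, the terms with $u_\eps$ in both arguments add up to $\frac12\fm_\eps(0;U_\eps,U_\eps)$, which tends to $\frac12\fm_0(0;U_0,U_0)$. By dominated convergence, $\fa_\eps(u,\cdot)\to\fa_0(u,\cdot)$ strongly in $L^2(0,T;\cV')$. Together with \eqref{eq:mdotconv} and $e_\eps\rightharpoonup0$, this shows that the integral of $\fb_\eps(u,e_\eps)$ tends to zero. By \eqref{eq:mconv}, \eqref{eq:weakt} and \eqref{eq:mdotconv}, the remaining terms converge to minus the left-hand side of \eqref{eq:limid}. Hence $X_\eps\to0$.

Inequality \eqref{eq:mono} holds on all of $\cV$, so it applies although $u$ need not take values in $\cH_\eps$. The choice $t_\eps=T$ gives $e_\eps\to0$ in $L^2(0,T;\cV)$. Since the convergent times $t_\eps$ were arbitrary, also along subsequences, $e_\eps\to0$ in $C([0,T];\cL)$. It follows that $\ell=\fa_0(u,\cdot)$, so $u=u_0$. By uniqueness the whole sequence converges.
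\end{proof}

\subsection{Convergence for free walls}

When we compare regular solutions, we use the same cut-off in \eqref{eq:flow} for all of them.

\begin{lemma}[Compactness]\label{lem:compact}
Assume \textup{(F1)--(F3)}, and let $K_\eps(T')\le K$ along a sequence $\eps\to0$. Then the macroscopic problem has a regular solution on $[0,T']$. Along the sequence,
\begin{equation}\label{eq:conv}
\begin{aligned}
G_\eps(t,x')&\to G_0(t,x')&&\text{in }C^2,\text{ uniformly in }(t,x'),\\
\psi_\eps(\cdot,x',\cdot)&\to\psi_0(\cdot,x',\cdot)&&\text{in }C^1([0,T']\times\overline{Z_*}),\text{ uniformly in }x',\\
u_\eps&\to u_0&&\text{in }L^\infty((0,T')\times\cO)\text{ and in }L^2(0,T';\cV),
\end{aligned}
\end{equation}
and $K_\eps(t)\to K_0(t)$ for all $t\le T'$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:holder}, $u_\eps^\pm\to u_0^\pm$ uniformly along a subsequence, which we fix. Consider the states $(G_\eps,\psi_\eps,u_\eps^\M)$ of the individual channels. We equip them with $C^2$ convergence of the shapes uniformly in time, $C^1$ convergence of the motions and uniform convergence of the concentrations. By Lemma~\ref{lem:wall} and Corollary~\ref{cor:holder}, all states lie in one compact set. For the motions, note that convergence of the shapes in $C^2$ and of the wall concentrations in $C^1$ implies $C^1$ convergence of the vector fields in \eqref{eq:flow}.

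Let $x'_\eps\to x'\in\overline\Sigma$, and take any accumulation point of the states at $x'_\eps$. It inherits the bounds of Lemma~\ref{lem:wall} and satisfies \eqref{eq:chart} classically in $P_1$. Outside $P_2$ the channel is fixed, and Caccioppoli's inequality lets us pass to the limit in the weak equation away from the mouths. So the accumulation point is a regular channel. Its parameter is $x'$, its initial value is $U_0^\M(x',\cdot)$, and its values on $S^\pm$ are $u_0^\pm(\cdot,x',0)$.

By Lemma~\ref{lem:unique}, these data determine the channel. Hence the states at $x'_\eps$ converge, and the limit depends only on $x'$. Since this holds for every convergent sequence $x'_\eps$, the limit is continuous on $\overline\Sigma$ and the convergence is uniform in $x'$.

After truncation of the rates, (P1)--(P4) now hold on $[0,T']$. Theorem~\ref{thm:given} shows that $u_0$ is the weak solution for the motion $\psi_0$ and gives convergence in $L^2(0,T';\cV)$. Thus the limit is a regular solution. It is unique, so no subsequence is needed. The convergence of $K_\eps$ follows from the continuity of $\kappa$.
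\end{proof}

\begin{theorem}[Free walls]\label{thm:free}
Assume \textup{(F1)--(F3)}.
\begin{enumerate}[label=(\roman*)]
\item The macroscopic problem has a unique maximal regular solution. Either it exists on $[0,T]$, or it exists on $[0,T_*)$ for some $T_*\in(0,T]$ and $K_0(t)\to\infty$ as $t\uparrow T_*$.
\item Let $[0,T']$ be contained in its interval of existence. For all sufficiently small $\eps$, the microscopic problem has a unique regular solution on $[0,T']$, and \eqref{eq:conv} holds as $\eps\to0$.
\item For every $T'\in[0,T]$, we have $K_\eps(T')\to K_0(T')$ in $(0,\infty]$. In particular, $K_\eps(T')\to\infty$ for $T'\ge T_*$ in the second case of \textup{(i)}.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that for each $K$ there is $\tau(K)>0$ such that, for $0<\eps\le\eps_0$,
\begin{equation}\label{eq:step}
K_\eps(t_0)\le K\quad\Longrightarrow\quad K_\eps(\min\{T,t_0+\tau(K)\})\le2K.
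\end{equation}
Let $t_1$ be the supremum of all $t\le T$ with $K_\eps(t)\le2K$. By Lemma~\ref{lem:exist} and continuity, the solution exists on $[0,t_1]$, and $K_\eps(t_1)=2K$ unless $t_1=T$. On $[0,t_1]$, Lemma~\ref{lem:wall} confines the shapes to a $C^2$-compact set, on which $\kappa$ is uniformly continuous. It also makes them equicontinuous in time. Together with Corollary~\ref{cor:holder}, this gives $K_\eps$ a modulus of continuity on $[0,t_1]$ which depends only on $K$. This proves \eqref{eq:step}.

Let $I=\{t\in[0,T]:K_0(t)<\infty\}$. This is an interval containing $0$, and $K_\eps(0)\to K_0(0)$ by (F1) and (F3). Suppose that $K_\eps(t_0)\to K_0(t_0)\le K$, and put $t_1=\min\{T,t_0+\tau(2K)\}$. By \eqref{eq:step}, $K_\eps(t_1)\le4K$ for small $\eps$. Lemma~\ref{lem:compact} shows that $t_1\in I$, and that \eqref{eq:conv} and $K_\eps\to K_0$ hold on $[0,t_1]$.

Given $T'\in I$ and $K\ge K_0(T')$, we repeat this argument starting from $t_0=0$. The bound $K$ does not grow in the process, because after each step $K_\eps$ converges again to $K_0$. So the step length stays $\tau(2K)$, and finitely many steps reach $T'$. This proves (ii), and (iii) for $T'\in I$.

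One further step shows that $\min\{T,T'+\tau(2K)\}\in I$. Hence either $I=[0,T]$, or $I=[0,T_*)$ with $T_*>0$ and $K_0$ unbounded on $I$. Together with Lemma~\ref{lem:unique}, this proves (i). Finally, if $T'\notin I$, then Lemma~\ref{lem:compact} shows that $K_\eps(T')$ has no bounded subsequence.
\end{proof}

\subsection{Formulation of the macroscopic model with free cell boundaries}

In the moving cell variables, the problem solved by the limit in Theorem~\ref{thm:free} has the following strong form. The bulk concentrations satisfy
\[
\p_tu_j^\pm-\nabla\cdot(D_j^\pm\nabla u_j^\pm-u_j^\pm q_j^\pm)=f_j(u^\pm)\qquad\text{in }\Omega^\pm,
\]
with no flux through $\p\Omega^\pm\setminus(\Sigma\times\{0\})$. For every $x'\in\Sigma$, the channel $Z(t,x')$ and its concentration $w$ solve the free boundary problem
\[
\left\{\begin{aligned}
\p_tw_j-\nabla_z\cdot(D_j\nabla_zw_j-w_jq_j)&=g_j(w)&&\text{in }Z(t,x'),\\
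-(D_j\nabla_zw_j-w_jq_j)\cdot\nu-w_jV&=h_j(\nu,w)&&\text{on the wall},\\
V&=v(\nu,w)&&\text{on the wall},\\
w&=u^\pm(t,x',0)&&\text{on }S^\pm.
\end{aligned}\right.
\]
The channels act on the bulk through the condition
\[
(D_j^\pm\nabla u_j^\pm-u_j^\pm q_j^\pm)\cdot\mathbf e_n=\int_{S^\pm}(D_j\nabla_zw_j-w_jq_j)\cdot\mathbf e_n\dd z'\qquad\text{on }\Sigma\times\{0\},
\]
which is understood in the sense of \eqref{eq:weak}.

\section{Conclusion}

The effective transmission model of \cite{FGPP} remains valid when the channel walls are moved by the local concentrations. The approximation is uniform over all channels. It holds until, in the limit problem, a concentration or a curvature becomes unbounded, or a wall approaches itself or the side of its cell. At that time the microscopic solutions lose their uniform regularity as well. For a prescribed motion, bounds and convergence in measure of the transformed coefficients already imply strong convergence in the energy norm.

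We have not continued the coupled problem past clogging or the formation of corners; this would require a weak theory for the cell free boundary problem. As in \cite{FGPP}, the mouths are fixed. For free walls we also assume that the wall is at rest in a collar of each mouth, and that the diffusivities do not depend on time.

\appendix
\section{Linear regularity on fixed domains}\label{app}

The results collected here are known and contain no small parameter. Throughout, $A$ is real and symmetric with $C^{-1}\le A,J\le C$, and (F1) holds. By transversality, the rim of a mouth is locally diffeomorphic to the edge of a quarter space. Even reflection across the wall therefore reduces the mixed problems below to Dirichlet problems.

\begin{lemma}[Morrey estimate, {\cite{GR}}]\label{lem:morrey}
Let $(U,W)$ be $(\Omega^\pm,H^1(\Omega^\pm))$ or $(Z_*,H^1_S(Z_*))$. There are $\gamma\in(0,\frac12]$ and $C$, depending only on these domains and on the bounds for $A$ and $J$, with the following property. Put
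\[
\norm\Phi_*^2=\sup_{x\in U,\ r>0}r^{-(n-2+2\gamma)}\int_{U\cap B_r(x)}|\Phi|^2.
\]
If $e\in W$ satisfies $\int_UA\nabla e\cdot\nabla\phi+Je\phi=\int_U\Phi\cdot\nabla\phi+\Phi_0\phi$ for all $\phi\in W$, then
\[
\norm e_{L^\infty}+\norm{\nabla e}_*\le C\norm{(\Phi,\Phi_0)}_*.
\]
The left-hand side controls $\norm e_{C^{0,\gamma}}$ by Morrey's lemma.
\end{lemma}

Next consider a weak solution on $(t_0,t_1)\times U$, with $t_1-t_0\le T$, of
\begin{equation}\label{eq:linear}
J\p_te-\nabla\cdot(A\nabla e+\Phi)+c\cdot\nabla e=\Phi_0,\qquad(A\nabla e+\Phi)\cdot\nu=\Phi_N,
\end{equation}
where $c,\Phi,\Phi_0,\Phi_N$ are bounded. Let $Q'\subset Q$ be the intersections of $[t_0,t_1]\times\overline U$ with two concentric backward parabolic cylinders of different radii. Constants depend on the radii, on $U$, on $T$ and on the stated norms of the coefficients.

\begin{lemma}[Parabolic estimates]\label{lem:par}
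\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $U$ be a bounded Lipschitz domain. If $U=G^\sharp\cap P_0$, Dirichlet values may be given on the mouths instead of the flux. Suppose that, near each point, $J$ is independent of time or Lipschitz in space. Then a bounded solution is H\"older continuous on $Q'$, provided that its initial and Dirichlet values in $Q$, if any, are H\"older continuous. The exponent and the norm are controlled by these data and by $\norm{(e,\Phi,\Phi_0,\Phi_N)}_0$. A solution with bounded initial and Dirichlet values is bounded in terms of the data. Further lower-order terms with bounded coefficients are allowed in the equation and in the flux.
\item Let $\beta\in(0,1)$, let $\p U$ be smooth in $Q$, let $\norm{(J,A)}_\beta$ be finite and let $J$ be Lipschitz in space. Then
\[
\norm e_{1+\beta;Q'}\le C\big(\norm e_{0;Q}+\norm{\Phi_0}_{0;Q}+\norm{(\Phi,\Phi_N)}_{\beta;Q}\big).
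\]
\item Let $\p U$ be smooth in $Q$, let $\Phi=0$, and let $\norm{(J,A)}_{1+\alpha}$ and $\norm c_\alpha$ be finite. Then $\norm e_{2+\alpha;Q'}$ is finite whenever $\norm{\Phi_0}_\alpha$ and $\norm{\Phi_N}_{1+\alpha}$ are. Moreover, a classical solution of a uniformly parabolic and uniformly oblique problem $\p_te-a:\nabla^2e=\Phi_0$, $a_N\cdot\nabla e=\Phi_N$, satisfies
\[
\norm e_{2+\alpha;Q'}\le C\big(\norm e_{0;Q}+\norm{\Phi_0}_{\alpha;Q}+\norm{\Phi_N}_{1+\alpha;Q}\big),
\]
with $C$ depending on $\norm a_\alpha$ and $\norm{a_N}_{1+\alpha}$.
\end{enumerate}
If $Q$ meets $\{t=t_0\}$ in \textup{(ii)} or \textup{(iii)}, the initial value must satisfy the boundary condition, and its norm in $C^{1,\beta}$ or $C^{2,\alpha}$, respectively, is added on the right.
\end{lemma}

Part (i) is the De Giorgi--Nash theorem; see \cite[Chapter~III]{LSU} and \cite[Chapter~VI]{Lie}. A capacity $J$ which is Lipschitz in space can be divided out. For a discontinuous, time-independent capacity see \cite{Gri}, adding a dummy variable if $n=2$. Part (ii) is the linear case of \cite{Lie87}. For (iii) see \cite[Chapter~IV, Theorems~5.3 and~10.1]{LSU}.

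\begin{rem}[Weakly coupled systems]\label{rem:system}
The norm $\norm e_\beta$ can be interpolated between $\norm e_{1+\beta}$ and $\norm e_{L^2}$. The usual iteration over nested cylinders thus gives two extensions of (ii) when $Q$ does not meet the initial time. One may replace $\norm e_{0;Q}$ by $\norm e_{L^2(Q)}$. One may also couple finitely many equations \eqref{eq:linear} through terms $B_0e$ in $U$ and $B_Ne$ on $\p U$, with $\norm{B_0}_0$ and $\norm{B_N}_\beta$ finite.
\end{rem}

\begin{lemma}[Transport estimate]\label{lem:transport}
Let $\Gamma$ be a smooth closed manifold. Let $e,a,\Phi_0$ be continuous on $[t_0,t_1]\times\Gamma$ and bounded in $C^{1,\alpha}(\Gamma)$, with $\p_te+a\cdot\nabla e=\Phi_0$. Then
\[
\norm{e(t)}_{C^{1,\alpha}}\le C\norm{e(t_0)}_{C^{1,\alpha}}+C\int_{t_0}^t\big(\norm{\Phi_0}_{C^{1,\alpha}}+\norm a_{C^{1,\alpha}}\norm e_{C^1}\big)\dd s,
\]
where $C$ depends only on $\Gamma$, $T$ and $\sup_t\norm a_{C^1}$.
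\end{lemma}

\begin{proof}
The flow of $a$ is bi-Lipschitz with such a constant. Along it, $e$ has derivative $\Phi_0$, and for a smooth vector field $X$ the function $Xe$ has derivative $X\Phi_0+[a,X]e$. The $C^{0,\alpha}$ norm of $[a,X]e$ is at most $C(\norm a_{C^{1,\alpha}}\norm e_{C^1}+\norm a_{C^1}\norm e_{C^{1,\alpha}})$. Integrate in time and apply Gronwall's inequality.
\end{proof}

\end{document}
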